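\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{charter}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PST}{P_{\operatorname{ST}}(K_n)}
\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\xcs}{xcs}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\depth}{depth}

\title{The Exact Symmetric Extension Complexity of the\\ Spanning Tree Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the symmetric extension complexity of the spanning tree polytope of the complete graph exactly. For all $n\ge13$,
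\[
 \xcs(\PST)=3\binom n3+\binom n2=\frac{n(n-1)^2}{2}.
\]
This is about three times the lower bound of Pokutta and half the size of Martin's formulation. We also determine the minimum size, up to an additive $\binom n2$, when vertices may be relabeled only within the blocks of a partition, provided each block has at least $66$ vertices. For blocks of bounded size the answer is $n^3/3+O(n^2)$. Finally, we find the leading constant for symmetric LP relaxations with a fixed approximation factor $\beta<3/2$. Their minimum size is $n^3/2+O(n^2)$ for $\beta<4/3$ and $n^3/6+O(n^2)$ for $4/3\le\beta<3/2$.
\end{abstract}

\section{Introduction}

How many inequalities does a linear program for spanning trees need? The object in question is the polytope
\[
 \PST=\conv\{\chi^T:T\text{ is a spanning tree of }K_n\}.
\]
Its description by Edmonds \cite{Edmonds} has exponential size, but auxiliary variables reduce the size to $O(n^3)$, as shown by Wong \cite{Wong} and Martin \cite{Martin}. In the form given in \cite{Kaibel}, Martin's formulation needs $n(n-1)(n-2)$ inequalities, and it is invariant under relabeling the vertices. Let $\xcs$ denote the smallest size of a formulation with this invariance. Pokutta \cite{Pokutta} recently proved a cubic lower bound on it, so that for $n\ge13$
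\[
 \binom n3\le\xcs(\PST)\le6\binom n3 .
\]
Neither bound is tight. We find the exact value, in the same range of $n$.

\begin{theorem}[Main theorem]\label{thm:main}
For all $n\ge13$,
\[
 \xcs(\PST)=3\binom n3+\binom n2=\frac{n(n-1)^2}{2}.
\]
\end{theorem}

Some restriction on $n$ is necessary: for $n=6$ the formula gives $75$, while Edmonds' description has $71$ inequalities. We do not treat $7\le n\le12$.

The number $3\binom n3$ has a simple meaning. A vertex set is disconnected in a tree if and only if it contains two vertices $p,q$ and misses a vertex $v$ on the path between them. There are $3\binom n3$ possible certificates $(pq\,|\,v)$. Our formulation has one nonnegative variable for each certificate and one for each edge. For the lower bound we compare a disconnected set with connected sets of the same size, and show that a small symmetric formulation needs one facet per certificate to tell them apart. A second comparison shows that these facets cannot also imply the nonnegativity of the edge variables.

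\paragraph{Relation to the asymmetric problem.}
Without symmetry, $2\binom n3+\binom n2$ inequalities suffice (Proposition~\ref{prop:block-upper}). By Theorem~\ref{thm:main}, full symmetry therefore costs a factor of at least $3/2-o(1)$. Our second result describes the transition from three inequalities per triple to two. For a subgroup $G\le S_n$, we write $\xcs_G$ for the smallest size of a $G$-symmetric formulation.

\begin{theorem}[Block symmetry]\label{thm:blocks}
Let $V_1,\dots,V_t$ be a partition of $[n]$ into blocks of sizes $66\le n_1\le\dots\le n_t$, and put
\begin{equation}\label{eq:tau}
 \tau=\sum_i\binom{n_i}3+\sum_{i<k}\binom{n_i}2n_k .
\end{equation}
If $\prod_i\Alt(V_i)\le G\le\prod_i\Sym(V_i)$, then
\[
 2\binom n3+\tau\ \le\ \xcs_G(\PST)\ \le\ 2\binom n3+\tau+\binom n2 .
\]
\end{theorem}

Since $\tau\le n_tn^2/2$, blocks of bounded size give $\xcs_G(\PST)=n^3/3+O(n^2)$. In that case $G$ has order only $2^{O(n)}$, and each vertex has an orbit of bounded size. We conjecture that the ordinary extension complexity also satisfies $\xc(\PST)=(1/3+o(1))n^3$. We do not prove this: all lower bounds in this paper use symmetry.

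\paragraph{Approximate LP formulations.}
Pokutta \cite{Pokutta} also studied symmetric relaxations for maximizing nonnegative edge weights. He showed that $\binom n3$ inequalities remain necessary for every fixed factor below $3/2$ and large $n$, and that $O(n^2)$ suffice at factor $3/2$. We show that there is exactly one further threshold below $3/2$. Let $\xcs^\beta$ be the smallest size of an $S_n$-symmetric LP relaxation with factor $\beta$, as defined in Section~\ref{sec:approx}.

\begin{theorem}[Approximate formulations]\label{thm:approx}
For fixed $\beta$ and $n\to\infty$,
\[
 \xcs^\beta(\PST)=
 \begin{cases}
  3\binom n3+O(n^2),&1\le\beta<4/3,\\[3pt]
  \binom n3+O(n^2),&4/3\le\beta<3/2.
 \end{cases}
\]
\end{theorem}

The lower bound in the second line is Pokutta's.

\subsection*{Related work}

\paragraph{Extended formulations for spanning trees.}
Our formulations arise by adding up variables of Martin's formulation. They rest on its interpretation as a slack factorization, due to Faenza, Fiorini, Grappe and Tiwary \cite{FFGT}. Rooting a subtour at its first vertex is a known device; it is used, for example, in the asymmetric semidefinite formulation of \cite{Pokutta}. The certificates $(pq\,|\,v)$ are the starting point of the rectangle covering of Khoshkhah and Theis \cite{KT}. For formulations without symmetry, Pelleriti and Pokutta \cite{PP} proved a lower bound of $\Omega(n^2\log n)$, and a near-cubic one in a later version of their paper. Those bounds concern the order of growth and leave the constants studied here open. The double broom of Section~\ref{sec:main} is the kind of tree used in their covering argument, and we adopt their name for it.

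\paragraph{Symmetric extended formulations.}
The use of subgroups of small index to bound symmetric formulations goes back to Yannakakis \cite{Yannakakis}. It was developed by Kaibel, Pashkovich and Theis \cite{KPT} and by Braun and Pokutta \cite{BP}. Pokutta \cite{Pokutta} applies it by fixing a triangle inequality and placing signed weights on trees. There are only $\binom n3$ triangle inequalities, so a larger leading constant requires other subtours. We fix a tree instead and place signed weights on larger vertex sets. This lets us exploit how a facet stabilizer acts on the few vertices it distinguishes.

\section{Preliminaries}

\subsection{The spanning tree polytope}

Put $V=[n]$ and $E=E(K_n)$. For nonempty $S\subseteq V$, let $E(S)$ be the set of pairs in $S$ and let
\[
 h_S(x)=|S|-1-x(E(S)).
\]
By Edmonds' theorem \cite{Edmonds}, the inequalities $x\ge0$ and $h_S(x)\ge0$ describe the convex hull of the forests, and $\PST$ is the face on which $h_V(x)=0$. For a spanning tree $T$, the slack $h_S(T)=h_S(\chi^T)$ is the number of components of $T[S]$ minus one. We call $S$ \emph{connected in $T$} if this slack is zero. The \emph{trace} of $S$ on a set $W$ is $S\cap W$.

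\subsection{Symmetric extended formulations}

Let $G\le S_n$. A \emph{$G$-symmetric formulation} of a set $R\supseteq\PST$ consists of a polyhedron $Q$, an affine action of $G$ on $Q$, and an affine map $\pi$ with $\pi(Q)=R$ and $\pi(gq)=g\pi(q)$. Its \emph{size} is the number of facets of $Q$. It is \emph{exact} if $R=\PST$, and $\xcs_G(\PST)$ is the smallest size of an exact one. The group permutes the facets, and $G_j$ denotes the stabilizer of facet $j$.

We use the standard equivariant form of Yannakakis' factorization theorem; compare \cite{Yannakakis,GPT}.

\begin{lemma}[Equivariant factorization]\label{lem:factor}
Consider a $G$-symmetric formulation of $R$. Let $(f_\iota)$ be affine functions, indexed by a $G$-set, that are nonnegative on $R$ and satisfy $f_{g\iota}(gx)=f_\iota(x)$. Then
\[
 f_\iota(\chi^T)=a_0(\iota)+\sum_{j\text{ facet}}a_j(\iota)\,b_j(T)
\]
for nonnegative numbers with $a_0(g\iota)=a_0(\iota)$, $a_{gj}(g\iota)=a_j(\iota)$ and $b_{gj}(gT)=b_j(T)$.
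\end{lemma}

\begin{proof}
Averaging over $G$ gives a fixed point $q_0$ in the relative interior of $Q$. Let $\ell_j$ be the affine function on $\aff Q$ that vanishes on facet $j$ and equals $1$ at $q_0$. Then $\ell_{gj}(gq)=\ell_j(q)$. Choose preimages $q_T\in Q$ of the points $\chi^T$. The points $\bar q_T=|G|^{-1}\sum_g g^{-1}q_{gT}$ are also preimages, and $\bar q_{gT}=g\bar q_T$. Put $b_j(T)=\ell_j(\bar q_T)$.

By Farkas' lemma, $f_\iota\circ\pi=a'_0(\iota)+\sum_ja'_j(\iota)\ell_j$ on $\aff Q$, with nonnegative coefficients. For each $g$, the same identity holds with coefficients $a'_0(g\iota)$ and $a'_{gj}(g\iota)$. Average these over $g$ and evaluate at $\bar q_T$.
\end{proof}

For an exact formulation, apply the lemma to the family of all $h_S$ and all $x_e$. Each of these vanishes at some tree, so the constant terms are zero:
\begin{equation}\label{eq:factor}
 h_S(T)=\sum_ja_j(S)\,b_j(T),\qquad \chi^T_e=\sum_jc_j(e)\,b_j(T).
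\end{equation}
Call facet $j$ \emph{used by $T$} if $b_j(T)>0$. We rely on two facts throughout. The function $a_j$ is $G_j$-invariant. If $T$ uses $j$, then $a_j$ vanishes on all sets that are connected in $T$.

\subsection{Subgroups of small index}

\begin{theorem}[{\cite[Theorems 5.2A and 5.2B]{DM}}]\label{thm:index}
Let $|Y|=m\ge10$ and $1\le r\le m/2$. Let $H$ be a subgroup of index less than $\binom mr$ in $\Sym(Y)$ or in $\Alt(Y)$. Then either
\[
 \Alt(Y\setminus W)\le H\le\Sym(W)\times\Sym(Y\setminus W)
\]
for some $W\subseteq Y$ with $|W|<r$, or $m$ is even and the index is $\frac12\binom m{m/2}$.
\end{theorem}

In every application below, $m\ge13$ and the index is less than $\max\{\binom m4,m(m-1)^2/2\}$. This excludes the second alternative.

Suppose that $n\ge13$ and that an $S_n$-symmetric formulation has fewer than $n(n-1)^2/2$ facets. This number is less than $\binom n5$, so Theorem~\ref{thm:index} assigns to each stabilizer $G_j$ a set $W_j$ with $|W_j|\le4$. It is the complement of the largest vertex orbit of $G_j$, and hence $W_{gj}=gW_j$. Let $H_j\le\Sym(W_j)$ be the group that $G_j$ induces on $W_j$. Then
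\begin{equation}\label{eq:orbit}
 \text{the orbit of $j$ has at least }\binom n{|W_j|}\,[\Sym(W_j):H_j]\text{ facets.}
\end{equation}
Moreover, $\Alt(V\setminus W_j)$ is transitive on the subsets of $V\setminus W_j$ of each size. Thus, on sets $S$ of a fixed size, $a_j(S)$ depends only on the $H_j$-orbit of the trace $S\cap W_j$.

\section{Building the formulations}

Fix a spanning tree $T$ and let $x=\chi^T$. For distinct vertices $r,u,v$, Martin's variable $z(r,u,v)$ equals $1$ if $v$ follows $u$ on the path from $u$ to $r$, and $0$ otherwise. These numbers satisfy
\begin{equation}\label{eq:martin}
 \sum_{v\ne r,u}z(r,u,v)=1-x_{ru},\qquad z(r,u,v)+z(r,v,u)=x_{uv}.
\end{equation}
It turns out that only the sums $z(r,u,v)+z(u,r,v)$ are needed.

\begin{proposition}[Symmetric formulation]\label{prop:upper}
For $n\ge3$, take nonnegative variables $x_e$ for $e\in E$ and $y_{e|v}$ for $e\in E$, $v\notin e$, subject to
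\begin{align}
 \sum_{v\notin e}y_{e|v}&=2(1-x_e)&&\text{for all }e\in E,\label{eq:pair}\\
 y_{ru|v}+y_{rv|u}+y_{uv|r}&=x_{ru}+x_{rv}+x_{uv}&&\text{for all triples }\{r,u,v\}.\label{eq:triple}
\end{align}
This is an exact $S_n$-symmetric formulation with $3\binom n3+\binom n2$ inequalities.
\end{proposition}

\begin{proof}
By \eqref{eq:martin}, every tree lifts via $y_{ru|v}=z(r,u,v)+z(u,r,v)$. Conversely, let $(x,y)$ be feasible and let $|S|=k\ge2$. Sum \eqref{eq:pair} over the pairs in $S$, and subtract the sum of \eqref{eq:triple} over the triples in $S$. This gives
\[
 \sum_{e\in E(S)}\sum_{v\notin S}y_{e|v}=k(k-1)-2x(E(S))-(k-2)x(E(S))=k\,h_S(x).
\]
Hence $h_S(x)\ge0$, with equality for $S=V$, and so $x\in\PST$. Relabeling vertices permutes the variables and the equations.
\end{proof}

\begin{proposition}[Block-symmetric formulation]\label{prop:block-upper}
Let $V_1,\dots,V_t$ be any partition of $V$ into nonempty blocks, and define $\tau$ by \eqref{eq:tau}. There is an exact $\prod_i\Sym(V_i)$-symmetric formulation with $2\binom n3+\tau+\binom n2$ inequalities. In particular, $\xc(\PST)\le2\binom n3+\binom n2$.
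\end{proposition}

\begin{proof}
Define the \emph{level} $\ell(v)=i$ for $v\in V_i$. The level of a set is the smallest level of its elements. For a tree, a pair $e=\{r,u\}$ with $\ell(r)\le\ell(u)$, and $v\notin e$, put
\[
 y_{e|v}=\begin{cases}z(r,u,v),&\ell(r)<\ell(u),\\ z(r,u,v)+z(u,r,v),&\ell(r)=\ell(u),\end{cases}
 \qquad w_e=\sum_{v:\,\ell(v)<\ell(e)}y_{e|v}.
\]
Note that $w_e=0$ if $\ell(e)=1$.

For $r\in S$, each component of $T[S]$ not containing $r$ is left by exactly one edge in the direction of $r$. Thus $h_S(T)=\sum_{u\in S\setminus\{r\}}\sum_{v\notin S}z(r,u,v)$. Let $i=\ell(S)$. Summing over $r\in S\cap V_i$ yields
\begin{equation}\label{eq:block1}
 |S\cap V_i|\,h_S(x)=\sum_{e\in E(S),\ \ell(e)=i}\Bigl(w_e+\sum_{v\notin S,\ \ell(v)\ge i}y_{e|v}\Bigr).
\end{equation}
For $u,v\notin V_1$, the second identity in \eqref{eq:martin} gives
\begin{equation}\label{eq:block2}
 |V_1|\,x_{uv}=\sum_{r\in V_1}(y_{ru|v}+y_{rv|u}).
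\end{equation}
Now regard the quantities in \eqref{eq:block1} and \eqref{eq:block2} as variables, keeping $w_e=0$ for $\ell(e)=1$. Impose all these equations, together with
\[
 y_{e|v}\ge0\quad(\ell(v)\ge\ell(e)),\qquad w_e\ge0\quad(\ell(e)\ge2),\qquad x_e\ge0\quad(\ell(e)=1).
\]
Every tree lifts, Edmonds' description is implied, and permutations within blocks preserve the system. There is one inequality per pair. A triple contributes two inequalities if it has a unique vertex of smallest level, and three otherwise. Exactly $\tau$ triples are of the second kind. For singleton blocks, $\tau=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $n\ge13$. The \emph{double broom} $B$ consists of a path $u$--$v$--$w$, a set $L$ of five leaves at $u$, a set $L'$ of five leaves at $w$, and $n-13$ leaves at $v$. Its \emph{sides} are the connected $6$-sets $D=L\cup\{u\}$ and $D'=L'\cup\{w\}$. In the next two lemmas, connectivity refers to $B$.

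\subsection{Two certificates on the double broom}

\begin{lemma}[Sets of size five]\label{lem:five}
Let $S$ consist of $u$, $w$ and three vertices of $L$, and let $|W|\le3$. Then some connected $5$-set has the same trace on $W$ as $S$, unless $W=\{r,v,w\}$ with $r\in S\cap D$. For such $W$, both $\{r,v\}$ and $\{v,w\}$ are traces of connected $5$-sets.
\end{lemma}

\begin{proof}
Every vertex outside $S\cup\{v\}$ is a leaf. If $v\notin W$, then $(S\cap W)\cup\{u,v\}$ is connected and has at most five vertices. Extend it to a connected $5$-set in the tree $B-(W\setminus S)$.

Let $v\in W$. If $S\cap W$ meets both sides, we are in the exceptional case. Otherwise there is a side that contains $S\cap W$ and at most one vertex of $W\setminus S$. Choose five vertices of that side, including its center and $S\cap W$ and avoiding $W\setminus S$.

For the last assertion, take $(S\setminus\{w\})\cup\{v\}$, and $\{v,w\}$ together with three vertices of $L'$.
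\end{proof}

The second certificate serves to exclude facets with $|W_j|=4$. Consider the $6$-sets consisting of $u$, $w$ and four vertices of $L\cup L'$. Each has slack $1$ in $B$. Such a set is \emph{one-sided} if its four leaves lie on one side, and \emph{balanced} if it has two on each side. There are $10$ one-sided sets and $100$ balanced sets. For a function $f$ on $6$-sets put
\[
 \Lambda(f)=\sum_{S\text{ balanced}}f(S)-18\sum_{S\text{ one-sided}}f(S).
\]
The function $S\mapsto h_S(B)$ has $\Lambda$-value $-80$.

\begin{lemma}[Sets of size six]\label{lem:six}
Let $f$ be a nonnegative function on $6$-sets that vanishes on the connected ones. Suppose that $f(S)$ depends only on $|S\cap W|$, where $|W|\le4$, or only on $S\cap W$, where $|W|\le2$. Then $\Lambda(f)\ge0$.
\end{lemma}

\begin{proof}
Let $S$ be one-sided, say $S=\{u,w\}\cup(L\setminus\{l\})$, and put $i=|S\cap W|$. We claim that some connected $6$-set meets $W$ in exactly $i$ vertices, unless
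\begin{equation}\label{eq:exception}
 i=0,\qquad v,l\in W,\qquad W\cap L'\ne\varnothing.
\end{equation}
A connected $6$-set $X$ can be turned into any other one, $Y$, by single exchanges through connected sets: repeatedly add a neighbor of $X$ closest to $Y$ and delete a vertex farthest from $Y$. So it suffices to find one connected $6$-set with at least $i$ vertices in $W$ and one with at most $i$.

For the first, extend the connected set $(S\cap W)\cup\{u,v\}$. For the second, exchange a leaf of $S$ for $v$ if $v\notin W$, take $D$ if $l\notin W$, and take $D'$ if $W\cap L'=\varnothing$. If none of these applies and $i\ge1$, then $W=\{v,l,l',s\}$ with $l'\in L'$ and $s\in S$. The side not containing $s$ then meets $W$ exactly once. This proves the claim.

Suppose that $|W|\le2$. If $i\in\{0,|W|\}$, the claim gives a connected $6$-set with the same trace as $S$. Otherwise $W=\{s,s'\}$ with $s\in S$ and $s'\notin S$. The component of $s$ in $B-s'$ has at least six vertices, so such a set exists again. Hence $f$ vanishes on all one-sided sets, and $\Lambda(f)\ge0$.

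Now let $f(S)$ depend only on $|S\cap W|$. By the claim, $f$ vanishes on every one-sided set that meets $W$. We may assume that $f$ takes a value $\lambda>0$ on some one-sided set, and by symmetry that \eqref{eq:exception} holds for this set. Then $u,w\notin W$, $|W\cap L|=1$, and $|W\cap L'|\in\{1,2\}$. If $|W\cap L'|=1$, then $36$ balanced sets and $2$ one-sided sets avoid $W$. If $|W\cap L'|=2$, these numbers are $18$ and $1$. Since $f=\lambda$ on all sets avoiding $W$, we get $\Lambda(f)\ge0$ in both cases.
\end{proof}

\subsection{Counting the facets}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}. Suppose that an exact $S_n$-symmetric formulation has fewer than $N=3\binom n3+\binom n2$ facets. We use \eqref{eq:factor} and the sets $W_j$ from \eqref{eq:orbit}.

\emph{No facet has $|W_j|=4$.}
Assume that one does. For $n\ge13$ we have $\binom n4+\binom n3\ge N$, so no facet has $|W_j|=3$. We also have $3\binom n4\ge N$, so $H_j\ge\Alt(W_j)$ whenever $|W_j|=4$. For such a facet, $a_j(S)$ depends only on $|S|$ and $|S\cap W_j|$. Thus Lemma~\ref{lem:six} applies to every facet used by $B$, and
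\[
 -80=\sum_j\Lambda(a_j)\,b_j(B)\ge0,
\]
a contradiction.

\emph{One orbit has at least $3\binom n3$ facets.}
Let $S$ be as in Lemma~\ref{lem:five}. Since $h_S(B)=1$, some facet $j$ used by $B$ has $a_j(S)>0$. The lemma forces $W_j=\{r,v,w\}$ with $r\in S\cap D$. On $5$-sets, $a_j$ is positive for the trace $\{r,w\}$ and zero for the traces $\{r,v\}$ and $\{v,w\}$. Hence $H_j$ fixes $v$. By \eqref{eq:orbit}, the orbit $\mathcal O$ of $j$ has at least $3\binom n3$ facets. Since $6\binom n3\ge N$, the group $H_j$ is nontrivial, so it exchanges $r$ and $w$. Fewer than $\binom n2$ facets lie outside $\mathcal O$, so each such facet $i$ has $|W_i|\le1$.

\emph{The facets in $\mathcal O$ force two edges.}
For a facet $i$ used by some tree, let $F_i$ be the set of edges common to all trees using $i$. Then $F_{gi}=gF_i$. Let $T_0$ be the path $1$--$2$--$\cdots$--$n$ and take $e\in T_0$. By the second identity in \eqref{eq:factor}, some facet $i$ has $c_i(e)b_i(T_0)>0$, and then $e\in F_i\subseteq T_0$. The graph $F_i$ has maximum degree at most two and is invariant under $\Alt(V\setminus W_i)$. Therefore $F_i\subseteq E(W_i)$. In particular $|W_i|\ge2$, so $i\in\mathcal O$.

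It follows that $\varnothing\ne F_j\subseteq E(W_j)$. Now $F_j\subseteq B$, the pair $rw$ is not an edge of $B$, and $F_j$ is invariant under exchanging $r$ and $w$. Hence $F_j=\{rv,vw\}$. Consequently, if $T_0$ uses a facet $i\in\mathcal O$, then $W_i$ consists of three consecutive vertices.

\emph{The contradiction.}
For every facet $i$ used by $T_0$, the set $W_i$ now lies in an interval $W$ of three vertices. Take $S=\{4,5,8,9\}$. Some interval of four vertices has the same trace on $W$ as $S$. Indeed, if $W$ meets $S$, then one of $[2,5]$, $[4,7]$, $[6,9]$, $[8,11]$ works. Otherwise any interval of four vertices avoiding $W$ works, and one exists because $n\ge13$. So $a_i(S)=0$ for all facets used by $T_0$. This contradicts $h_S(T_0)=1$.
\end{proof}

\section{Formulations with block symmetry}\label{sec:blocks}

This section proves the lower bound of Theorem~\ref{thm:blocks}. It suffices to treat $G=A_1\times\dots\times A_t$, where $A_i=\Alt(V_i)$ and $n_i\ge66$. Fix an exact $G$-symmetric formulation and a factorization \eqref{eq:factor}.

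There is a new difficulty when blocks are small. A facet can then distinguish all vertices of one or two blocks and still have a small orbit. Our certificates must therefore tolerate functions $a_j$ that depend on those blocks in an arbitrary way.

\subsection{Stabilizers in a product of alternating groups}

For $H\le G$, let $d_i(H)$ be the least size of a set $W\subseteq V_i$ with $\Alt(V_i\setminus W)\le H$, or $4$ if that size exceeds $4$. For a vector $d=(d_i)$, put $|d|=\sum_id_i$ and $M(d)=\prod_i\binom{n_i}{d_i}$.

\begin{lemma}[Index bound]\label{lem:product}
Every $H\le G$ satisfies $[G:H]\ge M(d(H))$.
\end{lemma}

\begin{proof}
We use induction on $t$. Put $N=H\cap A_1$. Let $P$ and $H'$ be the projections of $H$ to $A_1$ and to $G'=A_2\times\dots\times A_t$. Then $N$ is normal in $P$, and
\[
 [G:H]=[A_1:N]\,[G':H'].
\]
Theorem~\ref{thm:index} gives $[A_1:N]\ge\binom{n_1}{d_1(H)}$. Let $I=\{i\ge2:d_i(H')<d_i(H)\}$. If $I$ is empty, which includes the case $t=1$, we are done. Otherwise it suffices to show that
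\begin{equation}\label{eq:goursat}
 [A_1:N]\ge\binom{n_1}4\prod_{i\in I}\binom{n_i}4 .
\end{equation}

For $i\in I$, choose $B_i=\Alt(V_i\setminus W_i)\le H'$ with $|W_i|=d_i(H')\le3$. Then $B_i\not\le H$. Consider the homomorphism $H'\to P/N$ that sends $h'$ to $h_1N$ whenever $(h_1,h')\in H$. Its kernel is $H\cap G'$, which contains no $B_i$. A normal subgroup of a product of nonabelian simple groups is a product of some of the factors. Hence $\prod_{i\in I}B_i$ embeds in $P/N$. Since $(m-3)!/2\ge\binom m4^2$ for $m\ge13$, we obtain
\[
 |P/N|\ge\prod_{i\in I}\binom{n_i}4^2 ,
\]
and $P/N$ is not solvable. If $[A_1:P]\ge\binom{n_1}4$, this proves \eqref{eq:goursat}.

Otherwise Theorem~\ref{thm:index} shows that $P$ has a normal subgroup $B_1=\Alt(V_1\setminus W_1)$ with $|W_1|\le3$ and solvable quotient. Then $B_1\not\le N$, so $B_1\cap N=1$ by simplicity. Therefore $|P/N|\ge|B_1|\ge\binom{n_1}4^2$. The geometric mean of the two bounds on $|P/N|$ gives \eqref{eq:goursat}.
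\end{proof}

For a facet $j$, write $d(j)=d(G_j)$. This vector is constant on orbits. Call $j$ \emph{heavy} if $|d(j)|\ge4$. A triple $W\subseteq V$ is \emph{covered} if some heavy facet $j$ has $d_i(j)\ge|W\cap V_i|$ for all $i$.

\begin{lemma}[Heavy facets]\label{lem:heavy}
The number of heavy facets is at least three times the number of covered triples.
\end{lemma}

\begin{proof}
Consider a heavy orbit with vector $d$. There are $M(d)$ sets with exactly $d_i$ vertices in each $V_i$, and each of them contains $\binom{|d|}3$ triples. A triple with $e_i\le d_i$ vertices in each $V_i$ lies in
\[
 \prod_i\binom{n_i-e_i}{d_i-e_i}\ge12^{|d|-3}\ge3\binom{|d|}3
\]
of these sets. Here we used $\binom{63}k\ge12^k$ for $k\le4$. So the orbit covers at most $M(d)/3$ triples. By Lemma~\ref{lem:product} it has at least $M(d)$ facets.
\end{proof}

If $d_i(j)\le3$, there is a unique smallest $W_{j,i}\subseteq V_i$ with $\Alt(V_i\setminus W_{j,i})\le G_j$. This holds because alternating groups on two sets with at least three common points generate the alternating group on their union. If $|d(j)|=3$, put $W_j=\bigcup_iW_{j,i}$. For a set $U$ of block indices, let
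\[
 \Omega_U=\{S\subseteq V: |S\cap V_i|=6\text{ for }i\in U,\ S\cap V_i=\varnothing\text{ for }i\notin U\}.
\]
When $d_i(j)\le3$, the restriction of $a_j$ to $\Omega_U$ depends on $S\cap V_i$ only through $S\cap W_{j,i}$.

\begin{definition}[Marked triples]
A facet $j$ \emph{marks} $(pq\,|\,v)$ if $|d(j)|=3$, $W_j=\{p,q,v\}$, and the following holds on $\Omega_U$, where $U$ indexes the blocks meeting $W_j$. The function $a_j$ is positive on sets with trace $\{p,q\}$ on $W_j$, and zero on sets with trace $\{p,v\}$ or $\{q,v\}$.
\end{definition}

Here $pq$ is an unordered pair. A facet marks at most one certificate. By equivariance, whether $(pq\,|\,v)$ is marked by some facet depends only on the blocks $V_\alpha,V_\beta,V_\gamma$ containing $p,q,v$. If it is marked, we say that the \emph{pattern} $(\alpha\beta\,|\,\gamma)$ \emph{occurs}. Likewise, being covered depends only on the \emph{type} of a triple, that is, on its multiset of block indices.

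\subsection{Certificates on caterpillars}

Take a path with at most seven vertices, at most three from each block, and call it the \emph{spine}. Let $U$ index the blocks it meets. To each spine vertex attach nine leaves from every $V_i$ with $i\in U$. This is possible because $n_i\ge3+7\cdot9$. Attach all remaining vertices to the spine as further leaves, and call the resulting spanning tree $C$. A set $S\in\Omega_U$ is \emph{closed} if it contains the neighbor of every leaf of $C$ that it contains. Write $s_v$ for the indicator function of $v\in S$.

\begin{lemma}[Functions of three vertices]\label{lem:trace}
Let $f\ge0$ be a function on $\Omega_U$ that vanishes on the sets connected in $C$ and depends only on the trace on $W$, where $|W|\le3$. Suppose that $f$ is positive on some closed set. Then $W=\{p,q,v\}$, where $v$ separates $p$ from $q$ in $C$, and on closed sets $f$ is a positive multiple of $s_ps_q(1-s_v)$. Moreover, $f$ vanishes on all sets with trace $\{p,v\}$ or $\{q,v\}$.
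\end{lemma}

\begin{proof}
We begin with an extension step. Let $I$ be a nonempty subpath of the spine. Let $X\subseteq W\cap\bigcup_{i\in U}V_i$ consist of $I\cap W$ and possibly some leaves adjacent to $I$. Then $I\cup X$ is connected and has at most six vertices in each block. Adding leaves outside $W$ at a vertex of $I$ extends it to a connected member of $\Omega_U$ with trace $X$. So $f$ vanishes on the trace $X$.

Now let $S$ be closed with $f(S)>0$, and put $X=S\cap W$. Let $I$ be the shortest subpath containing the spine vertices in $X$ and the neighbors of the leaves in $X$. If $X$ is empty, let $I$ be any spine vertex in $S$. The endpoints of $I$ lie in $S$. By the extension step, $I$ must contain a vertex $v\in W\setminus S$. Thus $I$ has two distinct endpoints, $X=\{p,q\}$, and $v$ separates $p$ from $q$.

At most one vertex of a triple separates the other two, so $f$ vanishes on closed sets with any other trace. For the last assertion, apply the extension step to the two parts of $I$ that end at $v$.
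\end{proof}

In particular, suppose that $C$ uses $j$, that $|d(j)|=3$, that $d(j)$ has support $U$, and that $a_j$ is positive on a closed set. Then $j$ marks the certificate $(pq\,|\,v)$ given by the lemma.

For a spine vertex $v$, let $K(v)$ consist of $v$ and five fixed leaves at $v$ from the block of $v$.

\begin{lemma}[Spine with three vertices]\label{lem:three}
If the type $\alpha\beta\beta$ is not covered, then $(\alpha\beta\,|\,\beta)$ occurs. Here $\alpha=\beta$ is allowed.
\end{lemma}

\begin{proof}
Take a spine $v_1v_2v_3$ with block indices $\alpha,\beta,\beta$.

If $\alpha=\beta$, let $S$ consist of $v_1$, $v_3$ and four leaves at $v_1$ from $V_\alpha$. This set is closed and disconnected, so $a_j(S)>0$ for some facet $j$ used by $C$. Lemma~\ref{lem:trace} gives $d_\alpha(j)\ge3$. As the type is not covered, $j$ is not heavy. So $|d(j)|=3$, and $j$ marks a triple in $V_\alpha$.

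If $\alpha\ne\beta$, let $S=K(v_1)\cup K(v_3)$ and choose $j$ in the same way. Replacing $K(v_1)$ by six leaves at $v_3$ from $V_\alpha$ gives a connected set. Hence $d_\alpha(j)\ge1$.

Next, for any $w\in V_\beta$ we can replace $K(v_3)$ so that the set becomes connected and $s_w$ is unchanged. If $w\notin S$, use six leaves at $v_1$ from $V_\beta\setminus\{w\}$. If $w\in S$, exchange a leaf of $K(v_3)$ other than $w$ for $v_2$. Hence $d_\beta(j)\ge2$.

Again $j$ is not heavy, so it marks a triple of type $\alpha\beta\beta$. The separating vertex is a spine vertex outside $S$, so it is $v_2\in V_\beta$.
\end{proof}

\begin{lemma}[Spine with four vertices]\label{lem:four}
Let $\alpha\ne\beta$. If neither $\alpha\alpha\beta$ nor $\alpha\beta\beta$ is covered, then $(\alpha\alpha\,|\,\beta)$ or $(\beta\beta\,|\,\alpha)$ occurs.
\end{lemma}

\begin{proof}
Take a spine $v_1v_2v_3v_4$ with block indices $\alpha,\beta,\alpha,\beta$. Let $X_0=K(v_1)$, and obtain $X_1$ from it by exchanging one leaf for $v_3$. Let $Y_0=K(v_4)$, and obtain $Y_1$ from it by exchanging one leaf for $v_2$. For $\xi,\eta\in\{0,1\}$, the set $S_{\xi\eta}=X_\xi\cup Y_\eta$ is closed and has slack $1-\xi\eta$ in $C$. Thus
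\[
 \Lambda_4(f)=f(S_{00})+f(S_{11})-f(S_{10})-f(S_{01})
\]
has value $-1$ on the slack, and $\Lambda_4(a_j)<0$ for some facet $j$ used by $C$.

Since $\Lambda_4$ vanishes on functions of a single block, $d_\alpha(j),d_\beta(j)\ge1$. Lemma~\ref{lem:trace} excludes $d_\alpha(j)=d_\beta(j)=1$. As neither type is covered, $j$ is not heavy. So $j$ marks some $(pq\,|\,v)$ meeting both blocks, and on the four sets $a_j$ is a positive multiple of $s_ps_q(1-s_v)$. This function is not identically zero on them. Hence $v\in\{v_2,v_3\}$ and $p,q\in K(v_1)\cup K(v_4)\cup\{v_2,v_3\}$.

Suppose that $p\in V_\alpha$ and $q\in V_\beta$. As $v$ separates them, we must have $p\in K(v_1)$ and $q\in K(v_4)$. Then $s_p\in\{1,1-\xi\}$, $s_q\in\{1,1-\eta\}$ and $1-s_v\in\{1-\xi,1-\eta\}$. Their product is $1-\xi$, $1-\eta$ or $(1-\xi)(1-\eta)$. The functional $\Lambda_4$ is nonnegative on all three, a contradiction. Hence $p$ and $q$ lie in one block and $v$ lies in the other.
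\end{proof}

\begin{lemma}[Spine with seven vertices]\label{lem:seven}
Let $\alpha,\beta,\gamma$ be distinct. If the type $\alpha\beta\gamma$ is not covered, then at least two of its three patterns occur.
\end{lemma}

\begin{proof}
We show that a pattern of this type other than $(\alpha\gamma\,|\,\beta)$ occurs. This suffices, since any of the three indices can play the role of $\beta$.

Take a spine $v_1\cdots v_7$ with block indices $\gamma,\alpha,\beta,\gamma,\alpha,\beta,\gamma$. Write $S_{ikl}=K(v_i)\cup K(v_k)\cup K(v_l)$, and put
\[
 \Lambda_7(f)=f(S_{123})+f(S_{345})+f(S_{156})+f(S_{267})-f(S_{135})-f(S_{126}).
\]
All six sets are closed members of $\Omega_U$. On the slack, $\Lambda_7$ has value $0+0+1+1-2-1=-1$. So $\Lambda_7(a_j)<0$ for some facet $j$ used by $C$.

The two negative terms contain the six distinct index pairs $13,15,35,12,16,26$, and each of these pairs also appears in a positive term. Consequently $\Lambda_7(f)\ge0$ for every nonnegative $f$ that depends on only two of the three blocks. Hence $d_\alpha(j),d_\beta(j),d_\gamma(j)\ge1$, and $j$ is not heavy because the type is not covered. So $j$ marks some $(pq\,|\,v)$ of this type, and on the six sets $a_j$ is a positive multiple of $s_ps_q(1-s_v)$.

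Suppose that $v\in V_\beta$, so $v\in\{v_3,v_6\}$. If $a_j(S_{135})>0$, then $p,q\in K(v_1)\cup K(v_5)$ and $v=v_6$. If $a_j(S_{126})>0$, then $p,q\in K(v_1)\cup K(v_2)$ and $v=v_3$. In neither case does $v$ separate $p$ from $q$. So both negative terms vanish, which contradicts $\Lambda_7(a_j)<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:blocks}}

\begin{proof}
The upper bound is Proposition~\ref{prop:block-upper}. For the lower bound, give each covered triple weight $3$. Give every other triple the number of its marked certificates as its weight. A marking facet is not heavy and marks only one certificate. Together with Lemma~\ref{lem:heavy}, this shows that the total weight is at most the number of facets.

By Lemma~\ref{lem:three}, a triple inside one block has weight $3$, and a triple meeting exactly two blocks has weight at least $2$. By Lemma~\ref{lem:seven}, a triple meeting three blocks has weight at least $2$. For $i<k$, Lemmas~\ref{lem:three} and~\ref{lem:four} show that all triples of type $iik$, or all triples of type $ikk$, have weight $3$. The total weight is therefore at least
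\[
 2\binom n3+\sum_i\binom{n_i}3+\sum_{i<k}\min\Bigl\{\binom{n_i}2n_k,\ n_i\binom{n_k}2\Bigr\}=2\binom n3+\tau,
\]
where the equality uses $n_i\le n_k$.
\end{proof}

\section{Approximate LP formulations}\label{sec:approx}

We use the model of \cite[Section 5]{Pokutta}. A relaxation $R\supseteq\PST$ has \emph{factor} $\beta$ if
\[
 \sup_{x\in R}c^\top x\le\beta\max_Tc^\top\chi^T\qquad\text{for all }c\in\mathbb R^E_+ .
\]
The number $\xcs^\beta(\PST)$ is the smallest size of an $S_n$-symmetric formulation of such a relaxation.

\subsection{A relaxation with factor \texorpdfstring{$4/3$}{4/3}}

\begin{proposition}[Factor $4/3$]\label{prop:approx-upper}
For $n\ge3$, we have $\xcs^{4/3}(\PST)\le\binom n3+3\binom n2+n$.
\end{proposition}

\begin{proof}
Start from the quadratic relaxation of \cite{Pokutta}. It has variables $y_{uv}\ge0$ for ordered pairs, with
\[
 x_{uv}=y_{uv}+y_{vu}\le1,\qquad\sum_{v\ne u}y_{uv}\le1 .
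\]
Add the inequalities $x(E(S))\le2$ for $|S|=3$. The system is symmetric, and every tree lifts by orienting it towards a root. A feasible point satisfies $x(E(S))\le|S|-1$ for $1\le|S|\le3$, and $x(E(S))\le|S|\le\frac43(|S|-1)$ for $|S|\ge4$. So $\frac34x$ is a convex combination of forests. Each forest extends to a spanning tree of no smaller weight.
\end{proof}

\subsection{The lower bound below \texorpdfstring{$4/3$}{4/3}}

We construct signed weights on $4$-sets under which a set appears to span almost four edges of a fixed tree. For such weights $\mu$, write $\mu[\mathcal E]$ for the total weight of the $4$-sets $S$ with property $\mathcal E$.

\begin{lemma}[Star weights]\label{lem:star}
Let $n\ge7$, let $u\in V$, and let $Y\subseteq V\setminus\{u\}$ have four elements. There are signed weights $\mu_u$ on the $4$-subsets of $V$ with the following values, where $y,y'\in Y$ are distinct:
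\[
\begin{array}{c|cccccc}
X&\varnothing&\{u\}&\{y\}&\{u,y\}&\{y,y'\}&\{u,y,y'\}\\\hline
\mu_u[S\supseteq X]&3&4&2&3&1&2
\end{array}
\]
For all other $X$ with $|X|\le3$ the value is $0$. Moreover:
\begin{enumerate}
\item[(i)] $\mu_u[\,|S\cap W|=i\,]\ge0$ whenever $|W|\le3$ and $i\ge1$;
\item[(ii)] $\mu_u[v\in S,\,w\notin S]\ge0$, except when $v\in Y$ and $w=u$, where the value is $-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n\ge7$, the inclusion matrix of $3$-sets versus $4$-sets has rank $\binom n3$ \cite{Gottlieb}. So the values on triples can be prescribed freely. The remaining values follow from
\[
 (4-|X|)\,\mu_u[S\supseteq X]=\sum_{W\supseteq X,\ |W|=3}\mu_u[S\supseteq W].
\]
Part (ii) can be read off the table. For (i), inclusion--exclusion gives the following weights for $i=1,2,3$:
\[
\begin{array}{c|cccccc}
W\cap(Y\cup\{u\})&\{u\}&\{y\}&\{u,y\}&\{y,y'\}&\{u,y,y'\}&\{y,y',y''\}\\\hline
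\text{weights}&4,0,0&2,0,0&0,3,0&2,1,0&0,1,2&0,3,0
\end{array}
\]
All three weights vanish if the intersection is empty.
\end{proof}

\begin{proposition}[Inapproximability]\label{prop:approx-lower}
Let $k\ge4$ and $n\ge4^{k+1}$. If an $S_n$-symmetric relaxation with factor $\beta$ has fewer than $3\binom n3$ facets, then $\beta\ge4k/(3k+4)$.
\end{proposition}

\begin{proof}
\emph{The signed weights.}
Let $T$ be a spanning tree that contains a complete rooted $4$-ary tree $T'$ of depth $k$. For each internal vertex $u$ of $T'$, let $\mu_u$ be the star weights of $u$ and its four children. Put
\[
 \mu^0=\sum_u4^{-\depth(u)}\mu_u .
\]
These weights have total $3k$. Fix three vertices $Z$ outside $T'$. Let $\nu$ give weight $4^{1-k}$ to the set $Z\cup\{y\}$ for each of the $4^k$ leaves $y$ of $T'$. Then $\mu=\mu^0+\nu$ has total $3k+4$. Every pair lies in $S$ with nonnegative weight, and the edges on each level of $T'$ contribute $12$ in total. Hence
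\begin{equation}\label{eq:value}
 \sum_S\mu(S)\,|T\cap E(S)|\ge12k .
\end{equation}

\emph{Nonnegativity.}
Let $|W|\le3$. By Lemma~\ref{lem:star}(i), $\mu^0[\,|S\cap W|=i\,]\ge0$ for $i\ge1$. Since also $\mu^0[v\in S]\le4$ for every vertex $v$,
\[
 \mu^0[S\cap W=\varnothing]\ge3k-\sum_{v\in W}\mu^0[v\in S]\ge3k-12\ge0 .
\]
As $\nu\ge0$, the weights $\mu$ are nonnegative on all events $|S\cap W|=i$.

They are also nonnegative on all events $v\in S,\,w\notin S$. By Lemma~\ref{lem:star}(ii), a negative contribution arises only if $v$ is a child of $w$. It then comes from $\mu_w$ alone and equals $-4^{-\depth(w)}$. It is canceled by the contribution $4\cdot4^{-\depth(v)}$ of $\mu_v$ if $v$ is internal, and by that of $\nu$ if $v$ is a leaf.

\emph{The factorization.}
For $|S|=4$, the function $3\beta-x(E(S))$ is nonnegative on $R$. Lemma~\ref{lem:factor} gives
\[
 3\beta-|T\cap E(S)|=a_0+\sum_ja_j(S)\,b_j(T)
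\]
with a constant $a_0\ge0$. By \eqref{eq:orbit} and $\binom n4\ge3\binom n3$, each facet has either $|W_j|\le2$, or $|W_j|=3$ and $H_j\ge\Alt(W_j)$. Thus each $a_j$ is a nonnegative combination of indicators of the events just considered. Summing against $\mu$ and using \eqref{eq:value}, we obtain $3\beta(3k+4)\ge12k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let $1\le\beta<4/3$, and choose $k\ge4$ with $4k/(3k+4)>\beta$. For $n\ge4^{k+1}$, Propositions~\ref{prop:approx-lower} and~\ref{prop:upper} give
\[
 3\binom n3\le\xcs^\beta(\PST)\le3\binom n3+\binom n2 .
\]
Now let $4/3\le\beta<3/2$. The upper bound is Proposition~\ref{prop:approx-upper}. Pokutta \cite[Section 5.4]{Pokutta} proved that, for $n\ge13$, a symmetric relaxation with fewer than $\binom n3$ facets has factor at least $\frac32(1-1/n)$. For large $n$ this exceeds $\beta$, which gives the matching lower bound.
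\end{proof}

\section*{AI use statement}
This manuscript was written by an AI system. Its proofs have not been machine-checked.

\end{document}
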